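\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Multiplicity in arbitrary Chebyshev scales]{Multiplicity of fixed points and $\eps$-neighborhoods of orbits\\ in arbitrary Chebyshev scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c, Resman and \v Zupanovi\'c showed that the multiplicity of a fixed point of a map $g$ in a Chebyshev scale can be read from the length of the $\eps$-neighborhood of one orbit, if $f=\id-g$ satisfies a lower and an upper power condition. They left the case of flat functions open.

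We remove both power conditions, as well as the monotonicity of the scale. A new critical order of the orbit gives the multiplicity for every increasing map $g$ and every Chebyshev scale. The same holds if $f$ is increasing instead of $g$. If neither is monotone, maps of different multiplicities can have $\eps$-neighborhoods of exactly the same length.

We also find the exact asymptotics of the length for every increasing $f=o(x)$, and necessary and sufficient conditions for the original comparability statements to hold. The results apply to flat and to nearly linear return maps of polycycles with saddle-nodes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An orbit approaches a degenerate fixed point slowly, and this makes its $\eps$-neighborhood long. For differentiable maps, Elezovi\'c, \v Zupanovi\'c and \v Zubrini\'c \cite{EZZ} used this to express the multiplicity of the fixed point by the box dimension of the orbit. Marde\v si\'c, Resman and \v Zupanovi\'c \cite{MRZ} extended the relation to maps $g=\id-f$ with a development in a Chebyshev scale, such as Poincar\'e maps of saddle loops. Their theorem requires
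\begin{equation}\label{power}
1<m\le \frac{xf'(x)}{f(x)}\le M<\infty .
\end{equation}
This excludes nearly linear functions like $x/(-\log x)$ and flat functions like $e^{-1/x}$. The statements of \cite{MRZ} do fail for such functions, see \cite[Appendix]{MRZ}, and the flat case is proposed for further study in \cite[Section 4.3]{MRZ}.

Later work extracted finer information for maps of power growth. The formal class is read from $\eps$-neighborhoods in \cite{R} for analytic parabolic germs, and in \cite{MRRZ} for parabolic Dulac germs. Generic saddle-node unfoldings of analytic maps are treated in \cite{HMRZ}, and spirals near hyperbolic polycycles in \cite{CHR}. For general subsets of the line, the criteria for generalized Minkowski contents in \cite{HL,EW} concern gauge functions of dimension strictly between $0$ and $1$. The two functions above produce orbits of dimension $0$ and $1$.

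The goal of this article is to read the multiplicity with no condition on the growth of $f$. We change the comparison made in \cite{MRZ} in two ways. The inverse $u^{-1}$ of a monomial is replaced by an integral gauge $\Phi_u$, which also counts the tail of the neighborhood. Then the length is compared with $\Phi_u(C\eps)$ instead of $C\Phi_u(\eps)$. Our main result, Theorem~\ref{main}, says that the resulting critical order gives the multiplicity in every Chebyshev scale, as soon as $g$ or $f$ is increasing. For Poincar\'e maps this assumption always holds. Theorem~\ref{steep} and Remark~\ref{nonmon} show that neither the finer comparison nor a monotonicity assumption can be dispensed with.

In Subsection~\ref{sub1} we recall the result of \cite{MRZ}, and in Subsection~\ref{sub2} we define the gauges. The results are stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. Section~\ref{sec4} contains applications, and the Appendix contains counterexamples.

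\subsection{Case of power growth}\label{sub1}

We write $F\sim G$ if $F/G\to1$ at $0^+$. We write $F\simeq G$, and call $F$ and $G$ \emph{comparable}, if $F/G$ lies between two positive constants near $0$.

A \emph{displacement function} is a continuous function $f$ on $(0,d]$ with $0<f(x)<x$. Put $g=\id-f$. Every orbit
$$
S=\{x_n\mid n\ge0\},\qquad x_0\in(0,d],\quad x_{n+1}=g(x_n),
$$
decreases to $0$. We denote by $|A_\eps(S)|$ the length of its $\eps$-neighborhood in $\R$.

\begin{definition}
Let $u_0,\dots,u_\ell\in C[0,d]\cap C^\ell(0,d]$, with $u_0>0$ on $(0,d]$. Put
$$
D_0h=\frac h{u_0},\qquad D_{i+1}h=\frac{(D_ih)'}{(D_iu_{i+1})'},\quad 0\le i<\ell .
$$
The sequence $\I=\{u_0,\dots,u_\ell\}$ is a \emph{Chebyshev scale} if all the denominators are positive on $(0,d]$ and $D_ju_i(0^+)=0$ for $j<i$.

A function $f\in C^\ell(0,d]$ has a \emph{development} in $\I$ if $f=\sum_{i\le\ell}\alpha_iu_i+\psi$, where $D_i\psi(0^+)=0$ for $i\le \ell$. Its \emph{order} $\ord_\I f$ is the least $k$ with $\alpha_k\ne0$, or $\infty$ if there is none.
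\end{definition}

Infinite scales are handled by truncation. The monomials $u_i$ are positive, and l'Hospital's rule gives
\begin{equation}\label{lead}
u_{i+1}=o(u_i),\qquad
\begin{cases} f\sim\alpha_ku_k&\text{if }\ord_\I f=k<\infty,\\ f=o(u_\ell)&\text{if }\ord_\I f=\infty.\end{cases}
\end{equation}
By the monotone form of the same rule, $u_j/u_k$ is increasing for $j>k$.

Let $\G=(g_\lambda)_{\lambda\in\Lambda}$ be a family with $g_\lambda=\id-f_\lambda$ and $g_{\lambda_0}=g$. The \emph{multiplicity} $\mu_0^{fix}(g,\G)$ is the largest number of distinct positive fixed points of $g_\lambda$ that can tend to $0$ along a sequence $\lambda\to\lambda_0$. The family has a \emph{uniform development} if each $f_\lambda$ has a development, with coefficients $\alpha_i(\lambda)$, in a Chebyshev scale $\I_\lambda$ depending continuously on $\lambda$, and the functions $D_if_\lambda(x)$ extend continuously to $[0,d]\times\Lambda$. We then write $\I=\I_{\lambda_0}$. If $k=\ord_\I f<\infty$, we call the family \emph{regular} if $\Lambda$ is open in $\R^N$ and $\lambda\mapsto(\alpha_0,\dots,\alpha_{k-1})$ is a $C^1$ submersion at $\lambda_0$.

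\begin{lemma}[{\cite[Lemma 1]{MRZ}}]\label{rolle}
If $\G$ has a uniform development and $\ord_\I f=k<\infty$, then $\mu_0^{fix}(g,\G)\le k$. Equality holds if $\G$ is regular.
\end{lemma}

The problem is therefore to find $\ord_\I f$ from $|A_\eps(S)|$.

\begin{theorem}[{\cite[Theorems 2 and 3]{MRZ}}]\label{old}
Let $f$ be a sufficiently differentiable displacement function with $f'(0^+)=0$ which satisfies the lower bound in \eqref{power}. Then $|A_\eps(S)|\simeq f^{-1}(\eps)$.

Suppose that the upper bound holds as well, that $u_1,\dots,u_\ell$ are strictly increasing, and that $1\le k=\ord_\I f<\infty$. Then
\begin{equation}\label{oldequiv}
|A_\eps(S)|\simeq u_i^{-1}(\eps)\iff i=k\qquad(1\le i\le\ell),
\end{equation}
and $k$ is equal to the \emph{critical Minkowski order}, the largest $i$ such that $|A_\eps(S)|/u_i^{-1}(\eps)$ does not tend to $0$.
\end{theorem}

\subsection{General case}\label{sub2}

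A \emph{weight} is a positive measurable function $u$ on $(0,d]$ such that $u$ and $1/u$ are bounded on compact subsets. We put
\begin{equation}\label{gauge}
\Phi_u(\delta)=\int_0^d\min\Big(1,\frac{\delta}{u(x)}\Big)dx,\qquad
\Psi_u(x)=\int_x^d\frac{dt}{u(t)} .
\end{equation}
The \emph{gauge} $\Phi_u$ is continuous and concave, $\Phi_u(0^+)=0$, and $\Phi_u$ increases strictly as long as it is less than $d$. So $\Phi_u^{-1}$ is defined near $0$. If $u$ is continuous and increases strictly from $0$, then for small $\delta$
$$
\Phi_u(\delta)=u^{-1}(\delta)+\delta\,\Psi_u(u^{-1}(\delta)).
$$
The first term is the gauge of \cite{MRZ}. The sum has the form of the continuous time length of \cite{MRRZ}, with $\Psi_u$ in place of a Fatou coordinate. Formula \eqref{gauge} needs neither monotonicity nor an embedding in a flow.

\begin{definition}
A weight $u$ is \emph{admissible} if $u(x)=O(x)$ and, for some $C>0$, at least one of the following conditions holds:
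\begin{align}
u(x)&\le Cu(y)&&\text{for all }0<x<y\le d,\tag{A1}\label{A1}\\
u(y)&\le C\big(u(x)+y-x\big)&&\text{for all }0<x<y\le d.\tag{A2}\label{A2}
\end{align}
\end{definition}

Admissibility depends only on the comparability class of $u$ at $0$. A displacement function $f$ satisfies \eqref{A1} if $f$ is nondecreasing, and \eqref{A2} if $g$ is nondecreasing, in both cases with $C=1$.

\section{Main results}\label{sec2}

We begin with the length itself.

\begin{theorem}\label{length}
Let $f$ be a displacement function and let $S$ be any orbit of $g=\id-f$.
\begin{enumerate}
\item[$(i)$] If $f$ is nondecreasing and $f(x)=o(x)$, or if $f$ is $C^1$ and $f'(0^+)=0$, then
$$|A_\eps(S)|\sim\Phi_f(2\eps).$$
\item[$(ii)$] Let $f$ be strictly increasing. Then $|A_\eps(S)|\simeq f^{-1}(\eps)$ if and only if, for some $m>1$, $f(x)/x^m$ is comparable to a nondecreasing function.
\item[$(iii)$] We have $f(|A_\eps(S)|)\simeq\eps$ if and only if, for some $m>1$, $f^{1/m}$ is comparable to a convex function.
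\end{enumerate}
\end{theorem}

For flat functions even the asymptotics in $(i)$ may fail to determine the order, see Subsection~\ref{same}. This leads us to measure the constant inside the gauge.

\begin{definition}\label{order}
The \emph{upper and lower inverse Minkowski contents} of $S$ with respect to a weight $u$ are
$$
\NN^*(S,u)=\limsup_{\eps\to0}\frac{\Phi_u^{-1}(|A_\eps(S)|)}{2\eps},\qquad
\NN_*(S,u)=\liminf_{\eps\to0}\frac{\Phi_u^{-1}(|A_\eps(S)|)}{2\eps}.
$$
The \emph{inverse critical order} of $S$ in a Chebyshev scale $\I$ is
$$
\nu(S,\I)=\min\{i\mid u_i\text{ is admissible and }\NN^*(S,u_i)<\infty\},
$$
with $\min\emptyset=\infty$.
\end{definition}

Thus we look for the first admissible monomial such that $|A_\eps(S)|\le\Phi_{u_i}(C\eps)$ for some $C$ and all small $\eps$. The answer depends only on the scale and on the germ of the function $\eps\mapsto|A_\eps(S)|$.

\begin{theorem}\label{main}
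Let $\I$ be any Chebyshev scale, and let $f$ be a displacement function with a development in $\I$. Suppose that $g=\id-f$ is nondecreasing, or that $f$ is nondecreasing, or more generally that $f$ is admissible. Let $S$ be any orbit of $g$. Then
$$
\nu(S,\I)=\ord_\I f .
$$
If this number $k$ is finite, we have in addition:
\begin{enumerate}
\item[$(i)$] For every family $\G$ with a uniform development, $g_{\lambda_0}=g$ and $\I_{\lambda_0}=\I$,
$$\mu_0^{fix}(g,\G)\le\nu(S,\I),$$
with equality if $\G$ is regular.
\item[$(ii)$] If $f(x)=o(x)$ and $f$ or $u_k$ is nondecreasing, then
\begin{equation}\label{jump}
\NN^*(S,u_i)=\begin{cases}+\infty,&i<k,\\ 1/\alpha_k,&i=k,\\ 0,&i>k.\end{cases}
\end{equation}
If instead $f$ is $C^1$ and $f'(0^+)=0$, then \eqref{jump} holds for both $\NN^*$ and $\NN_*$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem~\ref{old}, the number $\nu(S,\I)$ is therefore the critical Minkowski order. For the usual power and exponential monomials the test becomes very simple: one substitutes the length into the monomial.

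\begin{corollary}\label{explicit}
Let $f\sim\alpha u$ be a displacement function, where $\alpha>0$, $u\in C^2(0,d]$, $u'>0$ and $(u/u')'\to\rho\in[0,1)$ as $x\to0$. Then, for every orbit,
$$
\lim_{\eps\to0}\frac{u(|A_\eps(S)|)}{\eps}=\frac{2\kappa}{\alpha},\qquad
\kappa=\begin{cases}(1-\rho)^{-1/\rho},&\rho>0,\\ e,&\rho=0.\end{cases}
$$
In particular, if $f$ has finite order $k$ in $\I$, then $k$ is the only index $i$ with $u_i(|A_\eps(S)|)\simeq\eps$.
\end{corollary}

Next we determine when the comparability class of the length, which is all that Theorem~\ref{old} uses, is enough to find the order. Call an increasing function $f$ \emph{steep} if $f(x/C)=o(f(x))$ for some $C>1$. Iterating this relation shows that a steep function is flat, that is, $f(x)=O(x^N)$ for every $N$.

\begin{theorem}\label{steep}
Let $f\in C^\infty(0,d]$ be a displacement function with $f'>0$ and $f(x)=o(x)$, and let $S$ be any orbit of $\id-f$.
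\begin{enumerate}
\item[$(i)$] If $f$ is not steep, then in every Chebyshev scale in which $f$ has finite order $k$, we have $|A_\eps(S)|\simeq\Phi_{u_i}(\eps)$ if and only if $i=k$.
\item[$(ii)$] If $f$ is steep, there is an increasing displacement function $v$ such that $\{1,f,v\}$ is a Chebyshev scale and the $\eps$-neighborhoods of orbits of $\id-f$ and $\id-v$ have comparable lengths.
\item[$(iii)$] The equivalence \eqref{oldequiv} holds in every scale with $u_1,\dots,u_\ell$ strictly increasing and $1\le\ord_\I f<\infty$ if and only if $f$ is not steep and $f(x)/x^m$ is comparable to a nondecreasing function for some $m>1$.
\end{enumerate}
\end{theorem}

Finally, one can ask which coefficients after $\alpha_k$ are visible. Deleting the first point of an orbit changes the length by $2\eps$, for small $\eps$, so it is natural to work modulo $O(\eps)$.

\begin{theorem}\label{higher}
Let $f$ and $\tilde f$ be nondecreasing displacement functions with developments in $\I$. Let $\ord_\I f=k$, and suppose that their coefficients first differ at an index $j>k$. Assume that $f'$ has bounded variation near $0$ and $f'(0^+)=0$. Then, for any orbits $S$ of $\id-f$ and $\tilde S$ of $\id-\tilde f$,
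$$
|A_\eps(S)|-|A_\eps(\tilde S)|=O(\eps)\iff\int_0^d\frac{u_j(x)}{u_k(x)^2}\,dx<\infty .
$$
\end{theorem}

In the scale $u_i=x^i$, the visible coefficients are those with $j\le2k-1$. They form the jet which determines the formal class, in agreement with \cite{R,MRRZ}.

\section{Proof of the main theorems}\label{sec3}

In the three lemmas below, $S=\{x_n\}$ is any sequence strictly decreasing to $0$, and $d=x_0$. We put
$$
l_n=x_n-x_{n+1},\qquad \gamma(x)=l_n\ \text{ for }x\in(x_{n+1},x_n],\qquad a(\delta)=|A_{\delta/2}(S)| .
$$
The neighborhood covers a part of length $\min(l_n,\delta)$ of the $n$-th gap. This gives the classical formula (see \cite{T})
\begin{equation}\label{gaps}
a(\delta)=\delta+\sum_{n\ge0}\min(l_n,\delta)=\delta+\Phi_\gamma(\delta).
\end{equation}
So $a$ is concave and strictly increasing, and $a(\delta)/\delta\to\infty$ as $\delta\to0$. For any weight, $\Phi_u(\delta)/\delta$ increases to $\Psi_u(0^+)$ as $\delta$ decreases to $0$. Hence both contents are infinite if $\Psi_u(0^+)<\infty$.

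It is immediate from \eqref{gauge} that
\begin{equation}\label{legendre}
\Phi_u(\delta)\le x+\delta\Psi_u(x),\qquad x\in(0,d].
\end{equation}
If $u$ is nondecreasing and $u(0^+)=0$, equality holds when $u(x)=\delta$, and also when $x=|\{u\le\delta\}|$. In this case $\Phi_u$ and $\Psi_u$ are related by a Legendre transform.

\begin{lemma}[Comparison]\label{comp}
Let $u$ and $v$ be weights.
\begin{enumerate}
\item[$(i)$] If $\Psi_u(0^+)=\infty$, $K>1$ and $B>0$, then $\Phi_u(\delta)+B\delta\le\Phi_u(K\delta)$ for small $\delta$.
\item[$(ii)$] If $u\le Kv$ near $0$, then $\Phi_v(\delta)\le\Phi_u(K\delta)+O(\delta)$ and $\NN^*(S,u)\le K\NN^*(S,v)$. The same holds for $\NN_*$.
\item[$(iii)$] $\displaystyle\liminf_{x\to0}u/\gamma\le\NN_*(S,u)\le\NN^*(S,u)\le\limsup_{x\to0}u/\gamma$.
\item[$(iv)$] If $v$ is nondecreasing and $x_{n+1}/x_n\to1$, then for every $q\in(0,1)$
$$
\sum_{n\ge0}l_n\min\Big(1,\frac\delta{v(x_{n+1})}\Big)\le\frac1q\,\Phi_v(\delta)+O(\delta).
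$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $\Phi_u(K\delta)-\Phi_u(\delta)\ge(K-1)\delta\int_{\{u\ge K\delta\}}dx/u$, and the integral tends to infinity.

$(ii)$ The first inequality holds for the integrands near $0$, and the rest of the integral is $O(\delta)$. Suppose that $a(\delta)\le\Phi_v(B\delta)$ for all $\delta$ in a set accumulating at $0$. Then $\Psi_v(0^+)=\infty$, so $\Psi_u(0^+)=\infty$. By $(i)$, for every $K'>K$ we get $a(\delta)\le\Phi_u(K'B\delta)$ for all small $\delta$ in that set. This proves the claim for both contents.

$(iii)$ By \eqref{gaps} and $(i)$, both contents with respect to $\gamma$ are equal to $1$. Now apply $(ii)$.

$(iv)$ For large $n$ and $x\in(x_{n+1},x_n]$ we have $qx\le x_{n+1}$, so $v(qx)\le v(x_{n+1})$. The sum is thus at most $\int_0^d\min(1,\delta/v(qx))\,dx+O(\delta)$. Substitute $t=qx$.
\end{proof}

A change of $d$ changes $\Phi_u$ by $O(\delta)$. By part $(i)$ and $a(\delta)/\delta\to\infty$, this affects none of the statements of Section~\ref{sec2}. So the choice $d=x_0$ is no restriction.

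We will also use the following consequence of the mean value inequality. If $u$ is locally Lipschitz, $u'(0^+)=0$ and $l_n=O(u(x_n))$, then
\begin{equation}\label{slow}
u(x)/u(x_n)\to1\quad\text{uniformly for }x\in[x_{n+1},x_n],\ n\to\infty .
\end{equation}
In that case Lemma~\ref{comp}$(iii)$ is enough to estimate the contents. In general a monomial can vary by an unbounded factor within a single gap, whereas the orbit samples it only at the endpoints. The next two lemmas overcome this, under \eqref{A1} and \eqref{A2} respectively.

\begin{lemma}[Nondecreasing weights]\label{mono}
If $u$ is a nondecreasing weight, then
$$
\NN^*(S,u)\le\limsup_{n\to\infty}\frac{u(x_n)}{l_n}.
$$
If moreover $x_{n+1}/x_n\to1$, then
$$
\NN^*(S,u)\ge\liminf_{n\to\infty}\frac{u(x_n)}{l_n}.
$$
\end{lemma}

\begin{proof}
On $(x_{n+1},x_n]$ we have $u/\gamma\le u(x_n)/l_n$. So the first inequality follows from Lemma~\ref{comp}$(iii)$.

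Suppose that the second one fails. Choose $K$ strictly between its two sides and replace $u$ by $u/K$. Since $\Phi_{u/K}(\delta)=\Phi_u(K\delta)$, we then have, for some $\theta\in(0,1)$,
$$
a(\delta)\le\Phi_u(\delta)\ \text{ for small }\delta,\qquad l_n\le\theta u(x_n)\ \text{ for large }n .
$$
Let $M_n=\max_{j\ge n}l_j$, and put $M(x)=M_n$ on $(x_{n+1},x_n]$. The weight $M$ is nondecreasing, $M(0^+)=0$ and $M\ge\gamma$. Hence $\Phi_M\le a\le\Phi_u$ near $0$. Taking $\delta=M(x)$ in \eqref{legendre}, we obtain for small $x$
$$
x+\delta\Psi_M(x)=\Phi_M(\delta)\le\Phi_u(\delta)\le x+\delta\Psi_u(x).
$$
Thus $\Psi_M(x_n)\le\Psi_u(x_n)$ for large $n$. As $u$ is nondecreasing, we have $\Psi_u(x_n)\le\sum_{j<n}l_j/u(x_{j+1})$, and $M_j\le\theta u(x_j)$ for large $j$. So there is $B>0$ such that
\begin{equation}\label{partial}
\sum_{j<n}\frac{l_j}{M_j}\le\theta\sum_{j<n}\frac{l_j}{M_{j+1}}+B\qquad\text{for all }n\ge1 .
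\end{equation}

Put $w_n=\min(M_n,\delta)$. This sequence is nonincreasing and tends to $0$. Multiply \eqref{partial} by $w_n-w_{n+1}$ and sum over $n\ge1$. All terms are nonnegative, so we may change the order of summation:
\begin{equation}\label{summed}
\sum_{j\ge0}\frac{l_jw_{j+1}}{M_j}\le\theta\sum_{j\ge0}\frac{l_jw_{j+1}}{M_{j+1}}+B\delta .
\end{equation}
Since $l_j\le M_j$, the left-hand side is
$$
\Phi_M(\delta)-\sum_{j\ge0}\frac{l_j}{M_j}(w_j-w_{j+1})\ge\Phi_M(\delta)-\delta .
$$
The sum on the right of \eqref{summed} is the one in Lemma~\ref{comp}$(iv)$, with $v=M$. Taking $q\in(\theta,1)$, we get $(1-\theta/q)\Phi_M(\delta)=O(\delta)$. But $\Phi_M(\delta)/\delta$ tends to $\sum_jl_j/M_j$, which is infinite because $l_j=M_j$ for infinitely many $j$. This is a contradiction.
\end{proof}

\begin{lemma}[Admissible weights]\label{adm}
Let $u$ be admissible.
\begin{enumerate}
\item[$(i)$] If $u(x_n)=O(l_n)$, then $\NN^*(S,u)<\infty$.
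\item[$(ii)$] If $l_n=o(u(x_n))$, then $\NN^*(S,u)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that \eqref{A1} holds. Then $u$ is comparable to the nondecreasing weight $\sup_{t\le x}u(t)$. In case $(ii)$ we have $l_n=o(x_n)$, because $u(x)=O(x)$. So both claims follow from Lemma~\ref{mono} and Lemma~\ref{comp}$(ii)$.

Now suppose that \eqref{A2} holds. For $x\in(x_{n+1},x_n]$ it gives $u(x)\ge u(x_n)/C-l_n$. In case $(ii)$ we conclude that $u/\gamma\to\infty$, and Lemma~\ref{comp}$(iii)$ applies.

In case $(i)$, condition \eqref{A2} gives a constant $K$ such that
$$
u(y)\le K(l_{n+1}+y-x_{n+1}),\qquad y\in(x_{n+1},x_n],\quad n\ge0 .
$$
Let $P(s)=\int_0^s\min(1,2\delta/t)\,dt$. Integrating over each gap, we get
$$
\Phi_u(2K\delta)\ge\sum_{n\ge0}\big(P(l_n+l_{n+1})-P(l_{n+1})\big).
$$
The function $P$ is concave, so $P(l_n+l_{n+1})\ge\frac12P(2l_n)+\frac12P(2l_{n+1})$. Since $0\le P(s)\le s$, all the series involved converge and can be rearranged. Also $P(2l)-P(l)\ge\min(l,\delta)$. Therefore
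$$
\Phi_u(2K\delta)\ge\sum_{n\ge1}\big(P(2l_n)-P(l_n)\big)\ge\sum_{n\ge1}\min(l_n,\delta)\ge a(\delta)-2\delta .
$$
We have $\Psi_u(0^+)=\infty$, because $u(x)=O(x)$. Lemma~\ref{comp}$(i)$ now yields $\NN^*(S,u)\le2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
$(i)$ Let $f=o(x)$ be nondecreasing. Then $x_{n+1}/x_n\to1$, and $\gamma(x_{n+1})\le f\le\gamma$ on $(x_{n+1},x_n]$. By Lemma~\ref{comp}$(iv)$ with $v=\gamma$,
$$
\Phi_\gamma(\delta)\le\Phi_f(\delta)\le q^{-1}\Phi_\gamma(\delta)+O(\delta)\qquad\text{for every }q\in(0,1).
$$
By \eqref{gaps}, $a\sim\Phi_f$. If instead $f'(0^+)=0$, then $f\sim\gamma$ by \eqref{slow}. The claim follows from Lemma~\ref{comp}$(ii)$, since every gauge satisfies $\Phi(K\delta)\le K\Phi(\delta)$ for $K\ge1$.

For the other two parts, let $u$ be continuous and strictly increasing, with $u(0^+)=0$. Put $\phi(s)=|\{u\le s\}|$, so that $\phi=u^{-1}$ on $(0,u(d)]$ and $\phi=d$ afterwards. Fubini's theorem and differentiation give
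\begin{equation}\label{ode}
\Phi_u(\delta)=\delta\int_\delta^\infty\frac{\phi(s)}{s^2}\,ds\ge\phi(\delta),\qquad
\delta\Phi_u'(\delta)=\Phi_u(\delta)-\phi(\delta).
\end{equation}

$(ii)$ Take $u=f$. Each of the two conditions implies $f=o(x)$; for the first one, use $a(\delta)/\delta\to\infty$. By $(i)$, the first condition then means that $\Phi_f\le K\phi$ for some $K>1$. The second one means that, for some $m>1$ and $C>0$,
\begin{equation}\label{almost}
\phi(s)s^{-1/m}\le C\phi(\delta)\delta^{-1/m},\qquad0<\delta\le s .
\end{equation}
The equivalence of these inequalities is a standard fact on regular variation, see \cite[Chapter 2]{BGT}. Indeed, \eqref{almost} and \eqref{ode} give $\Phi_f\le\frac{Cm}{m-1}\phi$. Conversely, let $\Phi_f\le K\phi$ and put $1/m=1-1/K$. By \eqref{ode}, $\delta\Phi_f'\le\Phi_f/m$. So $\Phi_f(\delta)\delta^{-1/m}$ is nonincreasing, and \eqref{almost} holds with $C=K$.

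$(iii)$ Suppose that $f\simeq u=h^m$, with $m>1$ and $h$ convex near $0$. As $h>0$ and $h(0^+)=0$, the germ $h$ is strictly increasing, and we may extend it to an increasing convex function on $[0,\infty)$. Its inverse is concave. Jensen's inequality for the probability measure $t^{-2}dt$ on $[1,\infty)$ gives
$$
\Phi_u(\delta)\le\int_1^\infty h^{-1}\big((\delta t)^{1/m}\big)\frac{dt}{t^2}\le h^{-1}\Big(\frac m{m-1}\,\delta^{1/m}\Big).
$$
Together with \eqref{ode}, this shows that $u(\Phi_u(\delta))\simeq\delta$, that is, $\Phi_u^{-1}\simeq u$. Since $u'(0^+)=0$, we have $u\simeq\gamma$ by \eqref{slow}. Lemma~\ref{comp}$(iii)$ gives $f(a(\delta))\simeq\Phi_u^{-1}(a(\delta))\simeq\delta$.

Conversely, let $f(a(\delta))\simeq\delta$. Then $f$ is comparable to $u=a^{-1}$, which is convex and $o(x)$. Hence $u'(0^+)=0$, and again $u\simeq\gamma$. Write $\Phi=\Phi_u$, and note that $\phi=a$ near $0$. By \eqref{ode} and Lemma~\ref{comp}$(iii)$, there is $C>2$ such that
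$$
a(\delta)\le\Phi(\delta)\le a(C\delta)\qquad\text{for small }\delta .
$$
In particular $\Phi^{-1}\simeq u\simeq f$. By \eqref{ode}, $\Phi'$ is locally Lipschitz and $\delta\Phi''=-a'$ almost everywhere near $0$. The concavity of $a$ gives
$$
\delta\Phi'(\delta)\le a(C\delta)-a(\delta)\le(C-1)\delta a'(\delta)=-(C-1)\delta^2\Phi''(\delta).
$$
So $\delta^{1/(C-1)}\Phi'(\delta)$ is nonincreasing near $0$. With $m=(C-1)/(C-2)>1$, this says that $t\mapsto\Phi(t^m)$ is concave. Its inverse $(\Phi^{-1})^{1/m}$ is convex and comparable to $f^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\ord_\I f$, finite or not, and recall that $l_n=f(x_n)$. If $i<k$, then $l_n=o(u_i(x_n))$ by \eqref{lead}. So Lemma~\ref{adm}$(ii)$ gives $\NN^*(S,u_i)=\infty$ whenever $u_i$ is admissible, and $\nu(S,\I)\ge k$. If $k$ is finite, then $u_k\simeq f$. Hence $u_k$ is admissible and $u_k(x_n)=O(l_n)$. Lemma~\ref{adm}$(i)$ gives $\NN^*(S,u_k)<\infty$. Thus $\nu(S,\I)=k$.

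Part $(i)$ now follows from Lemma~\ref{rolle}.

In part $(ii)$, let $u$ be a nondecreasing function among $f$ and $\alpha_ku_k$. Then $u(x_n)/l_n\to1$ and $x_{n+1}/x_n\to1$, so $\NN^*(S,u)=1$ by Lemma~\ref{mono}. If $f'(0^+)=0$, take $u=f$; both contents are then equal to $1$, by \eqref{slow} and Lemma~\ref{comp}$(iii)$. In either case $u_i/u$ tends to the right-hand side of \eqref{jump}, and we conclude by Lemma~\ref{comp}$(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
We use a computation familiar from de Haan's theory, see \cite[Chapter 3]{BGT}. Put $\phi=u^{-1}$ and $b(s)=s\phi'(s)=(u/u')(\phi(s))$. Then $sb'(s)/b(s)\to\rho$. Hence $b(\sigma s)/b(s)\to\sigma^\rho$ locally uniformly in $\sigma>0$, and $b(s)/s\to\infty$. For fixed $t>1$ we get, using l'Hospital's rule in the second line,
\begin{align*}
\phi(ts)-\phi(s)&=\int_1^tb(\sigma s)\frac{d\sigma}\sigma\sim b(s)\int_1^t\sigma^{\rho-1}d\sigma,\\
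\Phi_u(s)-\phi(s)&=s\int_s^{u(d)}\frac{b(\sigma)}{\sigma^2}\,d\sigma\sim\frac{b(s)}{1-\rho}.
\end{align*}
The integral $\int_1^t\sigma^{\rho-1}d\sigma$ increases strictly with $t$ and equals $1/(1-\rho)$ at $t=\kappa$. Therefore $u(\Phi_u(s))\sim\kappa s$.

Next, $u'(\phi(s))=s/b(s)\to0$, so $\gamma\sim\alpha u$ by \eqref{slow}. By Lemma~\ref{comp}$(iii)$, $\Phi_u^{-1}(|A_\eps(S)|)\sim2\eps/\alpha$. Taking this value as $s$ gives the limit. The last claim follows from \eqref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steep}]
Write $\Phi=\Phi_f$ and $\phi=f^{-1}$.

$(i)$ By Theorem~\ref{length}$(i)$, $|A_\eps(S)|\simeq\Phi(\eps)\simeq\Phi_{u_k}(\eps)$. Suppose that $\Phi_{u_i}\simeq\Phi$ for some $i\ne k$. Denote the two functions $f,u_i$ by $u,v$, in such a way that $v=o(u)$. By Lemma~\ref{comp}$(ii)$, for every $K>1$ we have $\Phi_u(K\delta)\le\Phi_v(\delta)+O(\delta)\le2\Phi_v(\delta)$ for small $\delta$. So there is $C\ge1$, independent of $K$, such that
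\begin{equation}\label{bounded}
\Phi(K\delta)\le C\Phi(\delta)\qquad\text{for }\delta<\delta(K).
\end{equation}
Splitting the integral \eqref{gauge} at $\phi(K\delta)$ gives $\Phi(\delta)\le\phi(K\delta)+\Phi(K\delta)/K$. For $K=2C$, this and \eqref{bounded} give $\Phi(K\delta)\le C\Phi(\delta)\le2C\phi(K\delta)$. Hence $\Phi\le2C\phi$ near $0$. For arbitrary $K$ and small $\delta$ it follows that
$$
\phi(K\delta)\le\Phi(K\delta)\le2C^2\phi(\delta).
$$
With $\delta=f(x)$ this reads $Kf(x)\le f(2C^2x)$. So $f$ is steep, contrary to the assumption.

$(ii)$ Let $f(x/C)=o(f(x))$. Then
$$\eta(s)=\sup\{f(x/C)/f(x)\mid f(x)\le2s\}$$
tends to $0$ with $s$. Choose a smooth function $p:(0,f(d)]\to(0,1)$ with $p'>0$, $p(0^+)=0$ and $p\ge2\eta$ near $0$. Put $v(x)=\int_0^{f(x)}p(s)\,ds$. Then $D_1v=p\circ f$, so $\{1,f,v\}$ is a Chebyshev scale. We have $v\le f$ and $v\ge\frac f2\,p(\frac f2)$. Therefore
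\begin{equation}\label{sandwich}
f(x/C)\le v(x)\le f(x)\qquad\text{for small }x .
\end{equation}
Hence $\Phi\le\Phi_v\le C\Phi+O(\delta)$, and Theorem~\ref{length}$(i)$ gives the claim.

$(iii)$ Suppose that \eqref{oldequiv} holds in all such scales. The scale $\{1,f\}$ and Theorem~\ref{length}$(ii)$ give the condition on $f(x)/x^m$. If $f$ were steep, \eqref{sandwich} would give $v^{-1}\simeq f^{-1}$, contradicting \eqref{oldequiv} in the scale $\{1,f,v\}$.

Conversely, the condition on $f(x)/x^m$ gives $|A_\eps(S)|\simeq f^{-1}(\eps)$, and also $f^{-1}\simeq u_k^{-1}$, by \eqref{almost}. If $u_i^{-1}\simeq f^{-1}$, then $f(x/C)\le u_i(x)\le f(Cx)$ near $0$, for some $C>1$. For $i\ne k$, this and \eqref{lead} would make $f$ steep.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $\tilde S=\{y_n\}$. After deleting initial points, we may assume that $y_0\le x_0=d$, and that on $(0,d]$ the function $f'$ has bounded variation and $|f'|\le1/2$. Let $\tilde\gamma$ be the gap function of $\tilde S$, extended by the value $y_0-y_1$ to $(y_0,d]$. Both $\gamma$ and $\tilde\gamma$ are nondecreasing. By \eqref{gaps}, the lengths differ by $O(\eps)$ if and only if $\Phi_\gamma-\Phi_{\tilde\gamma}=O(\delta)$. By \eqref{legendre} and its two equality cases, this holds if and only if $\Psi_\gamma-\Psi_{\tilde\gamma}$ is bounded.

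Define a decreasing function $\tau$ on $(0,d]$ by
$$
\tau(g^n(z))=n+\frac{x_0-z}{l_0},\qquad z\in[x_1,x_0],\quad n\ge0 .
$$
Then $\tau\circ g=\tau+1$ and $|\tau-\Psi_\gamma|\le1$. Since $\Psi_{\tilde\gamma}(y_n)-n$ is constant, $\Psi_\gamma-\Psi_{\tilde\gamma}$ is bounded if and only if $\tau(y_n)-n$ is bounded.

The gaps are disjoint, so the oscillation of $\log(g^n)'$ on $[x_1,x_0]$ is at most the variation of $\log g'$. This is Denjoy's distortion estimate. It gives $(g^n)'\simeq l_n/l_0$ on $[x_1,x_0]$, uniformly in $n$. Hence $-\tau'\simeq1/\gamma\simeq1/f$.

By \eqref{lead}, $\tilde f\sim f$ and $\tilde f-f\sim cu_j$, with $c\ne0$. As $f'(0^+)=0$, we have $f\sim f(y_n)$ uniformly on $[y_n-2f(y_n),y_n]$. For large $n$ this interval contains $y_{n+1}$ and $g(y_n)$. So $\tilde\gamma\sim f$, and the increments
$$
\tau(y_{n+1})-\tau(y_n)-1=\tau(y_{n+1})-\tau(g(y_n))
$$
eventually have constant sign and modulus comparable to $w(y_n)$, where $w=u_j/u_k$. Thus $\tau(y_n)-n$ is bounded if and only if $\sum w(y_n)<\infty$. Finally, $w$ is increasing, so
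$$
w(y_{n+1})\le\int_{y_{n+1}}^{y_n}\frac{w}{\tilde\gamma}\,dx\le w(y_n).
$$
Since $w/\tilde\gamma\simeq u_j/u_k^2$, the theorem follows.
\end{proof}

\section{Applications}\label{sec4}

\subsection{Polycycles with two saddle-nodes}

Up to a constant factor, the transition map of the saddle-node $\dot x=x^2$, $\dot y=-y$ is $T(x)=e^{-1/x}$. The simplest return maps of a polycycle with one contracting and one expanding saddle-node have the form $T^{-1}\circ R\circ T$ or $T\circ R\circ T^{-1}$, where $R$ is an analytic diffeomorphism fixing $0$; see \cite{I} for such compositions. We consider unfoldings which change only $R$, so the saddle-nodes and their connections persist. Let
$$
p_\lambda(t)=\lambda_0+\lambda_1t+\dots+\lambda_{k-1}t^{k-1}+ct^k,\qquad c>0,\quad k\ge1,
$$
where $\lambda\in\R^k$ is close to the base value $0$. Below, $S$ is an orbit for $\lambda=0$.

\subsubsection{Flat case}
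Let $R_\lambda(t)=te^{-p_\lambda(t)}$ and $g_\lambda=T^{-1}\circ R_\lambda\circ T$. Then
$$
f_\lambda=u_0\,p_\lambda(t),\qquad t=e^{-1/x},\qquad u_0=\frac{x^2}{1+xp_\lambda(t)} .
$$
This is a regular family with a uniform development in the scales $u_i=u_0t^i$. All the inverses $u_i^{-1}(\eps)$, $i\ge1$, are comparable to $1/(-\log\eps)$, so the critical Minkowski order carries no information. Theorem~\ref{main} gives $\nu(S,\I)=\mu_0^{fix}(g_0,\G)=k$. By Corollary~\ref{explicit}, both $k$ and $c$ are read from
$$
|A_\eps(S)|^2\exp\Big(-\frac k{|A_\eps(S)|}\Big)\sim\frac{2e}c\,\eps .
$$

\subsubsection{Nearly linear case}
Let $R_\lambda(t)=t/(1+tp_\lambda(t))$ and $g_\lambda=T\circ R_\lambda\circ T^{-1}$. Then
$$
f_\lambda=u_0\,p_\lambda(t),\qquad t=\frac1{-\log x},\qquad u_0=xE(p_\lambda(t)),
$$
where $E$ is the entire function $E(z)=(1-e^{-z})/z$. The family is again regular in the scales $u_i=u_0t^i$, $i\le\ell$, and we take $\ell>k$. Theorem~\ref{length}$(i)$ gives
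$$
|A_\eps(S)|\sim\frac{2}{c(k+1)}\,\eps(-\log\eps)^{k+1},
$$
while $u_i^{-1}(\eps)\sim\eps(-\log\eps)^i$. So the critical Minkowski order is $k+1$. The inverse critical order is $k$, which is the multiplicity.

\subsection{A scale in which all lengths are asymptotically equal}\label{same}

Let $f(x)=e^{-1/x}q(x)$, where $q(x)=\alpha_kx^k+\cdots$ is analytic at $0$ and $\alpha_k>0$. The function $f$ has order $k$ in the scale $u_i=x^ie^{-1/x}$. Taking logarithms in Corollary~\ref{explicit}, we find
$$
\frac1{|A_\eps(S)|}=\log\frac1\eps-k\log\log\frac1\eps+\log\frac{\alpha_k}2-1+o(1).
$$
Thus $|A_\eps(S)|\sim1/(-\log\eps)$ for every $k$. No generalized Minkowski content, with any gauge function, can separate the orders. Theorem~\ref{main} recovers both $k$ and $\alpha_k$. Moreover, the integral in Theorem~\ref{higher} diverges for every $j$. So the length for a single orbit, known modulo $O(\eps)$, determines the germ $q$ completely.

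\section{Appendix}\label{sec5}

We give three examples concerning Theorem~\ref{main} and Definition~\ref{order}.

\begin{remark}[Monotonicity cannot be omitted]\label{nonmon}
We construct two maps of different orders in one Chebyshev scale, with orbits whose $\eps$-neighborhoods have equal lengths for all small $\eps$.

Choose numbers $l_n\in[(n+1)^{-3/2},2(n+1)^{-3/2}]$, $n\ge0$, linearly independent over $\mathbb Q$. Let $\pi$ be the permutation
$$
\cdots\mapsto5\mapsto3\mapsto1\mapsto0\mapsto2\mapsto4\mapsto\cdots .
$$
Put $x_n=\sum_{j\ge n}l_j$ and $y_n=\sum_{j\ge n}l_{\pi(j)}$. Both are comparable to $n^{-1/2}$. If $x_m=y_n$, linear independence gives $\pi(\{0,\dots,n-1\})=\{0,\dots,m-1\}$, which forces $m=n=0$. So, for large $n_0$, there is a smooth function $u_0:(0,1]\to(0,1)$ with $u_0(0^+)=0$ and
$$
u_0(x_n)=\frac{l_n}{x_n},\qquad u_0(y_n)=\frac{l_{\pi(n)}}{y_n^2},\qquad n\ge n_0 .
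$$
In the Chebyshev scale $\{u_0,xu_0,x^2u_0\}$, the displacement functions $xu_0$ and $x^2u_0$ have orders $1$ and $2$. These are also their multiplicities in the linear span of the scale. The corresponding maps have orbits $\{x_n\}_{n\ge n_0}$ and $\{y_n\}_{n\ge n_0}$. In both cases the list of gaps is obtained from $(l_n)$ by deleting $n_0$ terms. By \eqref{gaps}, the lengths coincide for small $\eps$.
\end{remark}

\begin{remark}[Admissible monomials]
The map $g(x)=x^2$ has order $2$ in the scale $\{1,x(-\log x),x\}$. For its orbits, $|A_\eps(S)|\simeq\eps\log(-\log\eps)$. On the other hand, $\Phi_{u_1}(\delta)\sim\delta\log(-\log\delta)$, so $\NN^*(S,u_1)<\infty$. The monomial $u_1$ is not $O(x)$, and so it cannot be the leading term of a displacement function. This is why Definition~\ref{order} tests only admissible monomials.
\end{remark}

\begin{remark}[Upper and lower contents]
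For nondecreasing $f=o(x)$ we have $\NN^*(S,f)=1$, by Lemma~\ref{mono}, but the lower content can vanish. Divide each interval $[2^{-j},2^{1-j}]$, $j\ge1$, into equal gaps of length $b_j$. Let $S$ be the set of their endpoints, and let $n_j$ be the number of its points in $[2^{-j},1]$. Choose the lengths inductively, so that $b_j\le4^{-j}$ and $jn_jb_{j+1}\le b_j/2$. There is a nondecreasing displacement function $f=o(x)$ which generates $S$ and equals $b_{j+1}$ on $[2^{-j},2^{-j}+b_j/2]$. Then
$$
a(jb_{j+1})\le2^{-j}+jn_jb_{j+1}\le2^{-j}+b_j/2\le\Phi_f(b_{j+1}),
$$
so $\NN_*(S,f)=0$.
\end{remark}

\end{document}
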